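\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}

\title{Lower Bounds for Shortest Paths in Undirected Planar Graphs\\ with Real Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that undirected planar graphs with negative edges and no negative cycles can simulate
edge crossings. As a result, the speed-ups known for planar directed graphs are unlikely to extend
to them. Already for lengths $\pm1$, computing the diameter takes $n^{2-o(1)}$ time under SETH, and
fast distance oracles take $n^{2-o(1)}$ space under the Strong Set Disjointness Conjecture.
Maintaining one distance, a planar minimum-weight perfect matching, or a planar maximum cut in
$O(n^{1-\epsilon})$ amortized time per update would solve minimum-weight $4$-clique in
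$O(N^{4-2\epsilon})$ time. For non-bipartite planar matching, this raises the $\sqrt n$ barrier of
Abboud and Dahlgaard to a linear one. We also show that unweighted maximum cut on the torus is as
hard as triangle detection.
\end{abstract}

\section{Introduction}
There are two classical versions of the shortest path problem with negative lengths. In a directed
graph without negative cycles, the Bellman-Ford algorithm applies. In an undirected graph without
negative cycles it does not, because a walk can go back and forth along a negative edge. Shortest
simple paths are then found by weighted non-bipartite matching~\cite{EJ}. The undirected version
describes how an optimal matching or postman tour responds to a local change. In planar graphs it
does the same for maximum cuts, and hence for ground states of two-dimensional Ising
models~\cite{Hadlock}.

For planar directed graphs, the single-source problem has seen a long series of improvements.
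The $O(n^{3/2})$ bound of Lipton, Rose, and Tarjan~\cite{LRT} was lowered to $O(n\log^3n)$ by
Fakcharoenphol and Rao~\cite{FR}, to $O(n\log^2n)$ by Klein, Mozes, and Weimann~\cite{KMW}, and to
$O(n\log^2n/\log\log n)$ by Mozes and Wulff-Nilsen~\cite{MWN}. A recent preprint~\cite{Recent}
reports $O(n\log n)$. Related techniques give all distances among $\sqrt n$ vertices on a face in
$O(n\log n)$ time~\cite{Klein}, the diameter in $\tilde O(n^{5/3})$ time~\cite{Cabello,GKMSW}, and
oracles with $n^{1+o(1)}$ space and polylogarithmic query time~\cite{Oracles}. They also give
dynamic distances in $\tilde O(n^{2/3})$ time per operation~\cite{FR,KMNS}, or $\tilde O(\sqrt n)$
if the operations are known in advance~\cite{DPW}.

Much less is known for undirected planar graphs with negative edges. A weighted planar matching
can be computed in $O(n^{3/2}\log n)$ time~\cite{LT}. After that, each new source or changed length
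costs $O(1)$ searches of Edmonds' algorithm, which is $O(n\log n)$ time~\cite{Gabow}. This yields
$\tilde O(n^{3/2})$ time for distances on a face, $\tilde O(n^2)$ for the diameter, and
$\tilde O(n)$ per update. Apart from the initial matching, these bounds use only sparsity.

We give evidence that planarity does not help with any of these tasks. The following hold for
undirected planar graphs of size $n$ without negative cycles.
\begin{enumerate}
\item Computing the distances among $O(\sqrt n)$ vertices on one face is as hard as the
$(\min,+)$-product of two $\sqrt n\times\sqrt n$ matrices (Theorem~\ref{Thm:Boundary}).
\item Amortized time $O(n^{1-\epsilon})$ per update for one fixed distance, even offline, gives an
$O(N^{4-2\epsilon})$ time algorithm for minimum-weight $4$-clique on $N$ vertices. The same holds
for planar minimum-weight perfect matching and planar maximum cut with non-negative weights
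(Theorem~\ref{Thm:Dynamic}).
\item With lengths $\pm1$, the diameter cannot be found in $O(n^{2-\epsilon})$ time unless the
Strong Exponential Time Hypothesis (SETH) fails (Theorem~\ref{Thm:Diameter}).
\item With lengths $\pm1$, an oracle with $O(n^{2-\epsilon})$ space and $O(n^{\epsilon/20})$ query
time refutes the Strong Set Disjointness Conjecture (Theorem~\ref{Thm:Oracle}).
\item Finding a shortest cycle around a given hole is as hard as finding a minimum-weight triangle
on $\sqrt n$ vertices. So are planar minimum $st$-cut with negative weights and maximum cut on the
torus. Unweighted toroidal maximum cut is as hard as triangle detection (Theorem~\ref{Thm:Hole}).
\end{enumerate}
The reductions preserve exponents, so their use does not depend on brute force being exactly
optimal. For example, matching the directed bound of $\tilde O(n^{2/3})$ per update would solve
minimum-weight $4$-clique in $\tilde O(N^{10/3})$ time. We do not settle the single-source problem
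itself, in either the directed or the undirected case.

The closest earlier lower bound is that of Abboud and Dahlgaard~\cite{AD}. They encode a matrix in
a grid and show that $O(n^{1/2-\epsilon})$ time per operation for dynamic planar shortest paths or
bipartite weighted matching gives a subcubic $(\min,+)$-product. Static hardness for planar cut and
clustering problems was shown by Abboud, Cohen-Addad, and Klein~\cite{ACK}. Gurjar et
al.~\cite{Gurjar} proved that unweighted perfect matching has no planarizing gadget.
Kulkarni~\cite{Kulkarni} used weighted planar matchings to simulate directed reachability in the
setting of space complexity, and this is the nearest precedent for our gadget that we know of. Once
crossings are available, our reductions follow patterns from general graphs: orthogonal vectors for
the diameter~\cite{RV}, and enumeration of clique vertices by updates for dynamic
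distances~\cite{PVW,SVXY}.

Section~\ref{sec:Defs} fixes notation and recalls how joins, matchings, and cuts are related.
Section~\ref{sec:Monge} reviews the property behind the directed algorithms and shows how a single
negative edge destroys it. Section~\ref{sec:Lower} turns this example into the five lower bounds,
and Section~\ref{sec:Concl} lists open problems.

\section{Definitions and Basic Results}\label{sec:Defs}
Throughout, $G=(V,E)$ is a connected undirected plane graph with lengths $\ell:E\to\mathbb R$, and
its \emph{size} is $n=|V|+|E|$. For $F\subseteq E$, we write $\ell(F)$ for the total length of $F$.
Paths and cycles are always simple. We call $G$ \emph{conservative} if no cycle has negative
length. The distance $d_G(u,v)$ is the least length of a $u$-$v$ path, and the \emph{diameter} is
the largest distance. For a matrix pair $A,B$, the \emph{$(\min,+)$-product} has entries
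$\min_j(A[i,j]+B[j,k])$.

An edge set is \emph{even} if every vertex has even degree in it. It is an \emph{$st$-join} if
exactly $s$ and $t$ have odd degree. An even set is an edge-disjoint union of cycles, and an
$st$-join is such a union together with an $s$-$t$ path. So in a conservative graph, $d_G(s,t)$ is
the least length of an $st$-join.

The even sets of $G$ are exactly the cuts of the dual $G^*$, where we allow the empty cut. The cut
of an even set $F$ separates two faces if and only if a dual path between them crosses $F$ an odd
number of times.

For $Q\subseteq E$, let $\ell_Q$ be obtained from $\ell$ by negating the lengths in $Q$. Then
\begin{equation}\label{eq:switch}
\ell_Q(F\triangle Q)=\ell(F\setminus Q)-\ell(Q\setminus F)=\ell(F)-\ell(Q)
\qquad\text{for all }F\subseteq E.
\end{equation}

The next lemma combines standard constructions of Fisher~\cite{Fisher} and Hadlock~\cite{Hadlock}.
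We include a proof because we need to control how they react to updates.

\begin{Lem}\label{Lem:Transfer}
Let $s\neq t$ be vertices of $G$, and suppose that the lengths vary in $[-\beta,\beta]$ while $G$
stays conservative. In $O(n)$ time, we can build planar graphs $G_1$ and $G_2$ with weights in
$[0,2\beta]$ such that a length change in $G$ changes at most one weight in each, and $d_G(s,t)$ can
be read off in $O(1)$ time from either the minimum weight of a perfect matching of $G_1$ or the
maximum weight of a cut of $G_2$.
\end{Lem}
\begin{proof}
For $G_1$, first expand each vertex of degree above $3$ into a path of zero-length edges so that
all degrees are at most $3$. If $s$ or $t$ is expanded, let one vertex of its path take over the
name. Every $st$-join extends uniquely to the new edges.

Next replace each vertex $v$ by a zero-weight clique with one \emph{port} for each incident edge.
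Put one extra vertex in the clique if $\deg(v)$ is odd and $v\notin\{s,t\}$, or if $\deg(v)$ is
even and $v\in\{s,t\}$. The clique can be drawn with its ports on the outside, so the graph is
planar. A set of non-clique edges extends to a perfect matching if and only if it leaves an even
number of vertices uncovered in each clique, that is, if and only if it is an $st$-join. Finally,
add $\beta$ to all weights. This shifts all perfect matchings by the same amount.

For $G_2$, fix an $s$-$t$ path $Q$ and keep track of $\ell(Q)$. The map $F\mapsto F\triangle Q$ is
a bijection from $st$-joins to even sets. By~(\ref{eq:switch}), the maximum cut of $G^*$ under
weights $-\ell_Q$ is $\ell(Q)-d_G(s,t)$. Discard loops. Give each remaining edge of weight $c$ the
new weight $\beta+c$, and add a parallel path of two edges of weight $\beta$. With the middle vertex
placed optimally, these three edges contribute $2\beta+c$ if the two ends are separated and
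$2\beta$ otherwise. So the maximum cut grows by exactly $2\beta$ per replaced edge.
\end{proof}

We use two hardness assumptions by name. Williams~\cite{Williams} showed that under SETH, for every
$\epsilon>0$ there is a $c$ such that no $O(N^{2-\epsilon})$ time algorithm can decide whether two
families of $N$ subsets of $\{1,\ldots,c\log N\}$ contain a disjoint pair, one set from each family.
The Strong Set Disjointness Conjecture of Goldstein et al.~\cite{GKLP} concerns data structures that
store sets of total size $m$ and report whether two of them intersect. It states that query time
$T$ requires $\tilde\Omega(m^2/T^2)$ space.

\section{The Monge Property}\label{sec:Monge}
The algorithms in~\cite{FR,KMW,MWN} divide the graph into regions and represent each region by the
distances between its boundary vertices. If $a,b,b',a'$ lie in this order on a face, then every
$a$-to-$b'$ path meets every $a'$-to-$b$ path. Exchanging their tails at a common vertex gives
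\begin{equation}\label{eq:monge}
d(a,b)+d(a',b')\leq d(a,b')+d(a',b).
\end{equation}
This Monge inequality is what allows a matrix of boundary distances to be searched without reading
most of it.

The exchange produces walks. In a directed graph without negative cycles, every walk contains a
path that is no longer. In an undirected graph this fails when the walk uses a negative edge in
both directions. Figure~\ref{fig:Gadget} shows a tree in which the left side of~(\ref{eq:monge}) is
$4$ and the right side is $0$. A path from left to right is rewarded for switching between top and
bottom, so the tree behaves like two wires that cross.

\begin{figure}[ht]
\centering
\setlength{\unitlength}{1pt}
\begin{picture}(180,80)
\put(20,60){\line(1,0){140}}\put(20,20){\line(1,0){140}}\put(90,20){\line(0,1){40}}
\multiput(20,60)(70,0){3}{\circle*{4}}\multiput(20,20)(70,0){3}{\circle*{4}}
\put(6,57){$a$}\put(5,17){$a'$}\put(167,57){$b$}\put(167,17){$b'$}
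\put(52,65){$1$}\put(122,65){$1$}\put(52,7){$1$}\put(122,7){$1$}\put(95,37){$-2$}
\end{picture}
\caption{Here $d(a,b')=d(a',b)=0$, while $d(a,b)=d(a',b')=2$.}\label{fig:Gadget}
\end{figure}

The imitation has a defect: the U-turns from $a$ to $a'$ and from $b$ to $b'$ also have length $0$.
We remove it by arranging all wires in layers and charging for every step between layers. A path
that turns back must then pay for at least two extra steps.

\section{The Lower Bounds}\label{sec:Lower}
We first prove a general simulation lemma. Each later subsection applies it to a particular
layered graph.

\subsection{Simulating Crossings}
A \emph{network} is a directed graph with layers $V_0,\ldots,V_L$ and arc weights $w\geq0$, drawn
as follows. Layer $V_i$ lies on the vertical line $x=i$. Every arc is a straight segment from one
layer to the next, and arcs meet only at common ends. Some vertices with exactly two incoming and
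two outgoing arcs are designated as \emph{crossings}; all other vertices are \emph{ordinary}.

A directed path between ordinary vertices is \emph{straight} if it leaves each crossing by the lower
arc when it entered by the upper arc, and by the upper arc when it entered by the lower arc. Let
$\rho(u,v)$ be the least weight of a straight $u$-to-$v$ path, or $\infty$ if there is none.

Given a network and a number $M>0$, we define its \emph{realization} $G$ in two steps.
\begin{enumerate}
\item Split every crossing into an upper and a lower vertex. The upper vertex keeps the two upper
arcs and the lower vertex keeps the two lower arcs. Join the two by a \emph{rung} of length $-2M$.
\item Turn every arc $e$ into an undirected edge of length $M+w(e)+M\chi(e)$, where
$\chi(e)\in\{0,1,2\}$ is the number of ends of $e$ that are crossings. We still call this edge an
arc.
\end{enumerate}
The two upper arcs are consecutive around a crossing, so $G$ is a plane graph. Its size is linear
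in that of the network.

Let $P$ be a cycle of $G$ or a path between ordinary vertices. A \emph{turn} of $P$ is a split
vertex on $P$ whose rung is not on $P$. Let $\tau(P)$ be the number of turns, $\alpha(P)$ the number
of arcs, and $w(P)$ the total weight of those arcs.

\begin{Lem}\label{Lem:Length}
For every such $P$, we have $\ell(P)=M\alpha(P)+w(P)+2M\tau(P)$. In particular, $G$ is conservative.
\end{Lem}
\begin{proof}
Suppose $P$ has $r$ rungs. Every split vertex on $P$ is incident to two edges of $P$. At a turn both
are arcs, and at each of the $2r$ other split vertices exactly one is an arc. The terms $M\chi(e)$
therefore sum to $2M\tau(P)+2Mr$ over the arcs of $P$. The rungs contribute $-2Mr$.
\end{proof}

\begin{Lem}\label{Lem:Simulate}
For ordinary vertices $u\in V_0$ and $v\in V_L$,
\[
\min\{d_G(u,v)-ML,\;2M\}=\min\{\rho(u,v),\;2M\}.
\]
\end{Lem}
\begin{proof}
Let $P$ be a $u$-$v$ path in $G$ that traverses $q$ arcs against their direction. Then
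$\alpha(P)=L+2q$, and Lemma~\ref{Lem:Length} gives
\begin{equation}\label{eq:excess}
\ell(P)-ML=w(P)+2M(q+\tau(P)).
\end{equation}
This is at least $2M$ unless $q=\tau(P)=0$. In that case, $P$ passes every crossing it meets by an
incoming arc, the rung, and the outgoing arc at the other end of the rung. So $P$ comes from a
straight path of weight $w(P)$.

Conversely, a straight path visits each layer once. Inserting the rungs thus gives a simple path of
$G$ with $q=\tau=0$.
\end{proof}

If $M=1$ and all weights are $0$ or $2$, then rungs have length $-2$ and arcs have integer lengths
between $1$ and $5$. Subdividing edges gives a graph with lengths $\pm1$ whose size is larger by at
most a constant factor. Cycle lengths and distances between the old vertices do not change. We call
it the \emph{unit realization}.

\subsection{Boundary Distances}\label{subsec:Boundary}
All our networks are assembled from one building block. Let $A$ be a non-negative $p\times p$
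matrix. The \emph{block} for $A$ has $2p$ \emph{wires}, which are straight paths of zero-weight arcs
from its first layer to its last. In the first layer they appear from top to bottom as
$u_1,\ldots,u_p,v_1,\ldots,v_p$.

The block consists of $2p-1$ stages. In stage $k$, wire $u_i$ is paired with wire $v_j$ whenever
$p-i+j=k$. A stage adds three layers:
\begin{enumerate}
\item Every wire is extended by one arc. For each pair, we also add a \emph{tap} of weight $A[i,j]$
from the old vertex of $u_i$ to the new vertex of $v_j$.
\item The two wires of each pair enter a common new vertex, which is a crossing.
\item They leave this crossing in the opposite vertical order.
\end{enumerate}
Unpaired wires are simply extended in each step.

To see that this is a valid drawing, consider $u_i$ and $v_j$ just before they are paired. By
induction on the stage, $u_i$ has passed $v_1,\ldots,v_{j-1}$ and $v_j$ has passed
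$u_{i+1},\ldots,u_p$. They occupy positions $i+j-1$ and $i+j$ from the top and are therefore
neighbors.

The block has $O(p)$ layers and size $O(p^2)$. Since every $u_i$ meets every $v_j$, any two of its
vertices are joined by $O(p)$ arcs if directions are ignored. We call the first vertex of $u_i$
\emph{input} $i$ and the last vertex of $v_j$ \emph{output} $j$.

\begin{Lem}\label{Lem:Block}
The straight paths from the first layer of a block to output $j$ are the wire $v_j$, of weight $0$,
and one path of weight $A[i,j]$ from each input $i$.
\end{Lem}
\begin{proof}
A straight path can leave a wire only by a tap. There is exactly one tap from each $u_i$ to each
$v_j$, and no tap starts on a wire $v_j$.
\end{proof}

Now let $A_1,\ldots,A_k$ be non-negative $N\times N$ matrices, with $k$ constant. Their \emph{chain}
begins with a layer of vertices $x_1,\ldots,x_N$, continues with the $k$ blocks from left to right,
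and ends with a layer $y_1,\ldots,y_N$. For each $i$, we add $k+1$ arcs called \emph{gates}: from
$x_i$ to input $i$ of the first block, from output $i$ of each block to input $i$ of the next, and
from output $i$ of the last block to $y_i$. Their weights are $g_0(i),\ldots,g_k(i)$, and are zero
unless stated otherwise. Gates preserve the vertical order, so the chain is a network of size
$O(N^2)$.

By Lemma~\ref{Lem:Block}, the straight paths from $x_{i_0}$ to $y_{i_k}$ correspond to the choices
of $i_1,\ldots,i_{k-1}$, and such a path has weight
\begin{equation}\label{eq:chain}
\sum_{r=0}^{k}g_r(i_r)+\sum_{r=1}^{k}A_r[i_{r-1},i_r].
\end{equation}

\begin{theorem}\label{Thm:Boundary}
The $(\min,+)$-product of two real $N\times N$ matrices reduces in $O(N^2)$ time to computing the
distances among $2N$ vertices on the external face of a conservative planar graph of size $O(N^2)$.
\end{theorem}
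\begin{proof}
Add a constant to both matrices to make them non-negative, and let $M$ exceed every entry. Take the
realization of their chain. The vertices $x_i$ and $y_k$ are on its external face.
By~(\ref{eq:chain}) and Lemma~\ref{Lem:Simulate}, $d_G(x_i,y_k)-ML$ is entry $(i,k)$ of the product
of the shifted matrices.
\end{proof}

A chain with one block also gives an unconditional bound. Its unit realization determines an
arbitrary $N\times N$ matrix over $\{0,2\}$ through the distances $d_G(x_i,y_j)$. So with lengths
$\pm1$, storing the distances among $O(\sqrt n)$ vertices on a face can take $\Omega(n)$ bits. If
all lengths are $+1$, then $\tilde O(n^{3/4})$ bits suffice~\cite{AGMW}.

\subsection{Dynamic Distances, Matchings, and Cuts}\label{subsec:Dynamic}
Let $H$ be a graph on $\{1,\ldots,N\}$ with integer edge weights in $[0,W]$. Put $M=3W+1$. Let
$C[i,j]$ be the weight of the edge $ij$ if it exists, and $2M$ otherwise; in particular,
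$C[i,i]=2M$. An unweighted graph is the case $W=0$, where $M=1$ and $C$ has entries $0$ and $2$.

In the dynamic problems below, the graph and its embedding are fixed. An \emph{operation} either
changes one edge weight or asks for the current optimal value.

\begin{theorem}\label{Thm:Dynamic}
Suppose that, on planar graphs of size $n$, one of the following values can be maintained with
preprocessing time $P(n)$ and amortized time $T(n)$ per operation:
\begin{enumerate}
\item[(a)] the distance between two fixed vertices of a conservative undirected graph;
\item[(b)] the minimum weight of a perfect matching, with non-negative weights;
\item[(c)] the maximum weight of a cut, with non-negative weights.
\end{enumerate}
Then the minimum weight of a $4$-clique of $H$ can be found in $O(P(n)+nT(n))$ time for some
$n=O(N^2)$. This holds even if all operations are given in advance and all weights are integers of
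absolute value $O(W+1)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{Lem:Transfer}, it suffices to treat (a). Take the chain of $C,C,C$. Merge all $x_i$
into one vertex $s$ and all $y_i$ into one vertex $t$. The result is still a network; let $G$ be its
realization. Changing a gate weight changes one length of $G$, and $G$ stays conservative by
Lemma~\ref{Lem:Length}.

We run the procedure in Figure~\ref{fig:Reduction}. It performs $O(N^2)$ operations, none of which
depends on an earlier answer.

\begin{figure}[ht]
\begin{tabbing}
\quad\=ddd\=\quad\=\quad\=\quad\=\kill
\>1.\>$g_0(i):=2M$ and $g_3(i):=2M$ for all $i$\\
\>2.\>\textbf{for} $h=1,\ldots,N$\\
\>3.\>\>$g_1(j):=C[h,j]$ and $g_2(j):=C[h,j]$ for all $j$\\
\>4.\>\>\textbf{for} $i=1,\ldots,N$\\
\>5.\>\>\>$g_0(i):=C[h,i]$ and $g_3(i):=0$\\
\>6.\>\>\>$z[h,i]:=d_G(s,t)-ML$\\
\>7.\>\>\>$g_0(i):=2M$ and $g_3(i):=2M$\\
\>8.\>output $\min_{h,i}z[h,i]$ if it is below $2M$, and ``no clique'' otherwise
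\end{tabbing}
\caption{Minimum-weight $4$-clique from a dynamic $s$-$t$ distance.}\label{fig:Reduction}
\end{figure}

Consider line 6. A straight $s$-to-$t$ path whose first or last gate has an index other than $i$
weighs at least $2M$. By~(\ref{eq:chain}), the remaining straight paths have weights
\[
C[h,i]+C[h,j]+C[h,k]+C[i,j]+C[j,k]+C[k,i]\qquad(1\leq j,k\leq N).
\]
If $h,i,j,k$ form a $4$-clique, this sum is its weight, which is at most $6W<2M$. Otherwise one of
the terms is $2M$. By Lemma~\ref{Lem:Simulate}, $z[h,i]$ is the least weight of a $4$-clique
containing the edge $hi$ if there is one, and is at least $2M$ if there is none.
\end{proof}

Thus $P(n)=O(n^{2-\epsilon})$ and $T(n)=O(n^{1-\epsilon})$ give time $O(N^{4-2\epsilon})$. Taking
$W=0$ shows that even with weights bounded by a constant, a combinatorial data structure with these
bounds would give a combinatorial $O(N^{4-2\epsilon})$ time algorithm for detecting a $4$-clique.

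\subsection{Diameter and Distance Oracles}
For the next two results, we arrange blocks in a tree rather than a chain. This puts many terminals
in the same layer while keeping the number of layers small.

\begin{Lem}\label{Lem:Sets}
Let $\mathcal A$ and $\mathcal B$ be families of $N\geq2$ subsets of $\{1,\ldots,p\}$. In
$O(Np^2)$ time, we can build a conservative planar graph $G$ with lengths $\pm1$, with a vertex for
each set of each family, and integers $D=O(p\log N)$ and $L\geq D$, such that:
\begin{enumerate}
\item[(i)] for $a\in\mathcal A$ and $b\in\mathcal B$, we have $d_G(a,b)=L$ if
$a\cap b\neq\emptyset$, and $d_G(a,b)\geq L+2$ otherwise;
\item[(ii)] two sets of the same family have distance at most $D$;
\item[(iii)] any two vertices have distance at most $3D$.
\end{enumerate}
\end{Lem}
\begin{proof}
By repeating sets, we may assume that $N$ is a power of two. Let $I$ be the $p\times p$ matrix with
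$0$ on the diagonal and $2$ elsewhere.

The left half of the network follows a complete binary tree whose leaves are the sets of
$\mathcal A$. Every tree node has $p$ outputs. A leaf $a$ is a vertex of $V_0$ with arcs to its $p$
outputs in $V_1$; arc $i$ weighs $0$ if $i\in a$ and $2$ otherwise. An internal node is a block for
$I$. Zero-weight arcs lead from output $i$ of its upper child to the first vertex of $u_i$, and from
output $i$ of its lower child to the first vertex of $v_i$. Blocks of equal depth are stacked
vertically in the same layers, so no arcs cross.

By Lemma~\ref{Lem:Block}, there is a straight path of weight $0$ from $a$ to output $i$ of the root
if and only if $i\in a$. The tree has depth $\log N$. Hence for some $D=O(p\log N)$, any two vertices
in the unit realization of this half are joined by a path of at most $D$ edges, whatever the sets
are.

The right half is built in the same way from $\mathcal B$, then reflected, with its arcs reversed.
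For each $i$, we join the two root outputs numbered $i$ by a path of $D$ zero-weight arcs. Let $V_L$
be the last layer, so that $L\geq D$, and let $G$ be the unit realization. It has $O(N)$ blocks and
size $O(Np^2+pD)=O(Np^2)$.

We have $\rho(a,b)=0$ if $a$ and $b$ intersect, and $\rho(a,b)\geq2$ otherwise. So (i) follows from
Lemma~\ref{Lem:Simulate}. For (ii) and (iii), note that the length of a path is at most its number
of edges, and that each half and each middle path can be traversed with at most $D$ edges.
\end{proof}

\begin{theorem}\label{Thm:Diameter}
Under SETH, there is no $\epsilon>0$ for which the diameter of a conservative undirected planar
graph with lengths $\pm1$ can be computed in $O(n^{2-\epsilon})$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{Lem:Sets} with $p=c\log N$. To the vertex of each set, attach a pendant path of
$3D$ edges of length $1$. The resulting graph is planar and conservative, and has size
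$O(N\log^2N)$.

Consider two of its vertices. If at most one is on a pendant path, their distance is at most $6D$
by (iii). If both are on pendant paths of the same family, it is at most $6D+D\leq6D+L$ by (ii). If
they are on the paths of $a\in\mathcal A$ and $b\in\mathcal B$, it is at most $6D+d_G(a,b)$, with
equality at the two tips.

By (i), the diameter is $6D+L$ if there is no disjoint pair, and at least $6D+L+2$ if there is one.
An $O(n^{2-\epsilon})$ time algorithm would tell these cases apart in $O(N^{2-\epsilon/2})$ time for
every fixed $c$, contradicting~\cite{Williams}.
\end{proof}

\begin{theorem}\label{Thm:Oracle}
Under the Strong Set Disjointness Conjecture, there is no $\epsilon\in(0,1]$ for which conservative
undirected planar graphs with lengths $\pm1$ have exact distance oracles with $O(n^{2-\epsilon})$
space and $O(n^{\epsilon/20})$ query time.
\end{theorem}
\begin{proof}
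Suppose such oracles exist, and put $\gamma=\epsilon/5$. Consider non-empty sets of total size $m$.
Call an element \emph{frequent} if it lies in more than $m^{1-\gamma}$ sets. There are at most
$m^\gamma$ frequent elements.

An infrequent element that lies in $f$ sets is shared by at most $f^2\leq fm^{1-\gamma}$ pairs. So at
most $m^{2-\gamma}$ pairs of sets share an infrequent element, and we store these pairs in a hash
table. We then restrict all sets to the frequent elements, apply Lemma~\ref{Lem:Sets} with this
family on both sides, and build an oracle for the resulting graph of size $n=O(m^{1+2\gamma})$. One
table lookup and one distance query decide whether two sets intersect.

Since $(1+2\gamma)(2-\epsilon)\leq2-\gamma$, the total space is $S=O(m^{2-\gamma})$. Since
$1+2\gamma\leq1.4$, the query time satisfies $T^2=O(m^{0.14\epsilon})$. Therefore
$ST^2=O(m^{2-0.06\epsilon})$, which the conjecture forbids.
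\end{proof}

\subsection{Graphs with a Hole}
So far, all terminals have been on the external face. Mozes and Wulff-Nilsen~\cite{MWN} showed that
in the directed case, a constant number of holes per region does not affect the running time. With
non-negative lengths, a shortest cycle around a hole can even be found in $O(n\log\log n)$
time~\cite{INSW}. With negative undirected edges, one hole is enough to encode triangles.

\begin{theorem}\label{Thm:Hole}
Computing the minimum weight of a triangle in an $N$-vertex graph reduces in $O(N^2)$ time to each
of the following problems on a graph of size $O(N^2)$:
\begin{enumerate}
\item[(a)] the shortest cycle separating two given faces of a conservative undirected plane graph;
\item[(b)] the minimum $st$-cut of an undirected planar graph that may have negative edges but has
no negative cut;
\item[(c)] the maximum cut of a graph embedded in the torus.
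\end{enumerate}
Triangle detection reduces to the case of weights $\pm1$ in (a) and (b), and to the case of simple
unweighted graphs in (c).
\end{theorem}
\begin{proof}
Define $C$ and $M$ as in Section~\ref{subsec:Dynamic}, and realize the chain of $C,C,C$ with zero
gate weights. Wrap the drawing around a cylinder and identify $y_i$ with $x_i$ for every $i$. This
gives a plane graph $G$, with two faces $s$ and $t$ at the ends of the cylinder. The proof of
Lemma~\ref{Lem:Length} is local, so it applies to $G$. In particular, $G$ is conservative.

A cycle $P$ that separates $s$ from $t$ winds once around the cylinder. In one of its two
orientations, it has $L$ more forward arcs than backward arcs, so~(\ref{eq:excess}) holds for $P$.
Hence $\ell(P)-ML\geq2M$ unless $P$ comes from a straight path from some $x_i$ to $y_i$. Conversely,
each such straight path gives a separating cycle. By~(\ref{eq:chain}), the lengths of these cycles
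are
\[
ML+C[i,j]+C[j,k]+C[k,i]\qquad(1\leq i,j,k\leq N).
\]
Let $\lambda$ be the length of a shortest separating cycle. It follows that $\lambda-ML$ is the least
weight of a triangle if there is one, and is at least $2M$ otherwise. This proves (a).

The cuts of $G^*$ are the even sets of $G$, so none is negative. An even set whose cut separates $s$
from $t$ decomposes into cycles of non-negative length, at least one of which separates $s$ from
$t$. So the minimum $st$-cut of $G^*$ has weight $\lambda$, proving (b).

For (c), fix a separating cycle $Q$, and let $G'$ be obtained from $G^*$ by identifying $s$ with
$t$. This graph embeds in the torus: add a handle, draw an edge $st$ along it, and contract that
edge. The cuts of $G'$ are the cuts of $G^*$ that do not separate $s$ from $t$. The map
$F\mapsto F\triangle Q$ is a bijection from the separating cuts of $G^*$ to these.
By~(\ref{eq:switch}), the maximum cut of $G'$ under weights $-\ell_Q$ is $\ell(Q)-\lambda$.

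For triangle detection we use the unit realization, so all weights are $\pm1$. In $G'$, discard
loops. Replace each edge of weight $+1$ by an unweighted path of three edges, and each edge of
weight $-1$ by an unweighted path of two edges. If necessary, subdivide edges twice more to make the
graph simple; each double subdivision adds $2$ to the maximum cut. The path that replaces an edge of
weight $c$ contributes at best $2+c$ to a cut that separates its ends, and at best $2$ to one that
does not. So the maximum cut changes by a known amount.
\end{proof}

The fastest known triangle detection algorithms take $N^{\omega+o(1)}$ time, where $\omega$ is the
exponent of matrix multiplication. An $O(n^{\omega/2-\epsilon})$ time algorithm for unweighted
toroidal maximum cut would improve on them, and a combinatorial $O(n^{3/2-\epsilon})$ time algorithm
would give subcubic combinatorial triangle detection.

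\section{Concluding Remarks}\label{sec:Concl}
One negative edge per crossing lets an undirected planar graph simulate a layered graph drawn with
crossings. This makes boundary distances, dynamic distances, the diameter, and distance oracles as
hard as standard problems that have no planar structure. The hardness carries over to dynamic planar
matching and maximum cut, and to static maximum cut on the torus.

The simulation is faithful for a single path, and single-source distances in a layered graph are
easy. It therefore gives no lower bound for the single-source problem. Can that problem be solved in
near-linear time in undirected planar graphs with real lengths? By Theorem~\ref{Thm:Boundary}, such
an algorithm cannot tabulate the boundary distances of arbitrary regions, as the algorithms
of~\cite{FR,KMW,MWN} do, unless $(\min,+)$-products can be computed in near-quadratic time. For
planar directed graphs, whether linear time is possible also remains open.

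\end{document}
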